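\documentclass[a4paper]{amsart}

\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\bp{\mathbf{p}}

\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{K3 Polytopes, Stable Quartics and Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

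\begin{document}

\begin{abstract}
Balletti, Panizzut and Sturmfels proved, with the help of a computer, that the general
quartic surfaces associated with K3 polytopes are stable in the sense of Geometric
Invariant Theory. We derive their theorem from the Hilbert--Mumford Criterion by
estimating one $4\times 4$ determinant in two ways. The argument applies to every
nondegenerate quartic whose Newton polytope has an interior lattice point.
\end{abstract}
\maketitle

\section{Introduction}

A smooth tropical quartic surface in $\RR^3$ encloses at most one bounded region.
Balletti, Panizzut and Sturmfels \cite{BPS} named these regions \emph{K3 polytopes}.
In homogeneous coordinates, the Newton polytope of a quartic lies in the tetrahedron
\[
4\Delta_3 \,=\, \{\, a \in \RR^4_{\geq 0} \,:\, a_1+a_2+a_3+a_4 = 4 \,\}.
\]
A bounded region is dual to an interior lattice point of the Newton polytope
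\cite[Proposition 3.1.6]{MS15}, and the only candidate is $\bp = (1,1,1,1)$.
A lattice polytope in $4\Delta_3$ is \emph{canonical} if it is $3$-dimensional and
has $\bp$ in its interior.

The article \cite{BPS} has two parts. The first is a census by computer. Among other
things, it finds $356\,461$ canonical polytopes up to symmetry, of which $15\,139$ are
reflexive. That census is neither used nor reproved here. Our subject is the theorem
of the second part, which links K3 polytopes to the moduli space of quartic surfaces.

\begin{theorem}[{\cite[Theorem 2]{BPS}}]
\label{thm:BPS}
Let $P$ be the Newton polytope of a smooth tropical quartic surface with a bounded
region. A general complex quartic $f$ with $\Newt(f) = P$ defines a stable surface
in~$\PP^3$.
\end{theorem}

Here \emph{general} refers to a dense Zariski open set of coefficient vectors. This
hypothesis is made in the sentence that precedes the theorem in \cite{BPS}. It is
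needed, since the unstable quartic $(x_1+x_2+x_3+x_4)^4$ has Newton polytope $4\Delta_3$.

The proof in \cite{BPS} extracts $115$ minimal reflexive polytopes from the census.
A program then brings each singular point of the corresponding surfaces into one of
Arnol$'$d's normal forms. All of them are rational double points, and stability follows
from Shah's classification of stable quartics \cite{Shah}.

A proof without a computer can be assembled from the literature. Artebani, Comparin and
Guilbot \cite[Theorem 1 and Section 2.2]{ACG} use a toric log resolution, discrepancies
and adjunction to show that general anticanonical hypersurfaces with a canonical Newton
polytope have canonical singularities. One then concludes with Shah's classification,
or with the stability criteria of Tian \cite{Tian} or Park \cite[Theorem A]{Park}.
This route covers all canonical polytopes, and it is the closest earlier work known to us.

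Both proofs pass from the polytope to the singularities, and from there to stability.
We go directly from the polytope to stability, without resolving or classifying any
singularity. All we ask of the coefficients is that they be nondegenerate in the
sense of Kouchnirenko \cite{Kou76}.

\begin{theorem}
\label{thm:main}
A nondegenerate quartic is stable if and only if its Newton polytope is canonical.
\end{theorem}

Nondegeneracy is reviewed in Section~\ref{sec:nondeg}. The main step is
Proposition~\ref{prop:key} in Section~\ref{sec:hunt}. There we move a general point by a
destabilizing one-parameter subgroup, and we compute the gradient of $f$ along its path by
Cramer's rule. Both theorems are deduced in Section~\ref{sec:stable}. The proof of
Theorem~\ref{thm:main} quotes only the Hilbert--Mumford Criterion, and that of
Theorem~\ref{thm:BPS} adds Bertini's Theorem. Section~\ref{sec:more} records two
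by-products.

The idea of treating a one-parameter subgroup as a valuation, and comparing the order of
$f$ with the order of a volume form, underlies the log canonical threshold criteria of
Hacking \cite{Hac04}, Kim--Lee \cite{KL04} and Lee \cite{Lee08}. Our estimate
\eqref{eq:rows} can be read as an elementary substitute for that comparison together with
the discrepancy computation in \cite{ACG}.

\section{An invitation to nondegenerate quartics}
\label{sec:nondeg}

Let $f = \sum_a c_a x^a$ be a nonzero homogeneous quartic in $\CC[x_1,x_2,x_3,x_4]$.
Its Newton polytope $P = \Newt(f)$ is the convex hull of the exponents $a$ with
$c_a \neq 0$. A linear function that is minimized at an interior point of $P$ is constant
on $P$. Hence, if $P$ is canonical, then every $u \in \RR^4$ satisfies
\begin{equation}
\label{eq:canonical}
\min_{a \in P}\, a \cdot u \,\,\leq\,\, u_1+u_2+u_3+u_4,
\qquad \text{with equality only if } u_1=u_2=u_3=u_4 .
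\end{equation}
We abbreviate $\partial_i = \partial/\partial x_i$. For a face $F$ of $P$ we set
$f_F = \sum_{a \in F} c_a x^a$.

\begin{definition}
The quartic $f$ is \emph{nondegenerate} if, for each nonempty face $F$ of $P$, including
$F=P$, the four polynomials $x_i \partial_i f_F = \sum_{a\in F} a_i c_a x^a$ have no
common zero in $(\CC^*)^4$.
\end{definition}

The next two lemmas are standard in the theory that originates with \cite{Kou76}.

\begin{lemma}
\label{lem:general}
A general quartic with a given Newton polytope $P$ is nondegenerate.
\end{lemma}

\begin{proof}
In characteristic zero, a general member of a finite-dimensional linear system without
base points on a smooth variety is smooth. This is Bertini's Theorem
\cite[III.10.9 and III.10.9.2]{Har77}. We apply it on $(\CC^*)^4$ to the span of the
monomials in a face $F$. For general coefficients, $f_F$ and its partial derivatives then
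have no common zero in $(\CC^*)^4$. The equation $f_F=0$ is redundant, by Euler's formula
$4f_F = \sum_i x_i\partial_i f_F$. Since $P$ has finitely many faces, the claim follows.
\end{proof}

The \emph{order} of a Laurent polynomial in $t$ is the smallest exponent that occurs in
it, and $\ord 0 = \infty$.

\begin{lemma}
\label{lem:order}
Let $f$ be nondegenerate, and let $\gamma = (\gamma_1,\ldots,\gamma_4)$ be a vector of
nonzero Laurent polynomials in $t$, with orders $u = (u_1,\ldots,u_4)$. Then there is an
index $i$ such that
\[
u_i + \ord\, (\partial_i f)(\gamma) \,\,=\,\, \min_{a \in P}\, a\cdot u .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the minimum on the right, and let $F$ be the face of $P$ on which it is
attained. Let $\xi_j \in \CC^*$ be the coefficient of $t^{u_j}$ in $\gamma_j$. Then
\[
\gamma_i \cdot (\partial_i f)(\gamma) \,=\, \sum_a a_i c_a \gamma^a
\,=\, (x_i\partial_i f_F)(\xi) \, t^{\mu} \,+\, \text{terms of higher order}.
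\]
By nondegeneracy, the coefficient of $t^\mu$ is nonzero for some $i$.
\end{proof}

\begin{example}
\label{ex:pencil}
The following quartics are singular at all four coordinate points:
\[
f \,=\, x_1^2x_2x_3 + x_2^2x_3x_4 + x_3^2x_4x_1 + x_4^2x_1x_2 + \lambda\, x_1x_2x_3x_4 .
\]
The first four exponent vectors are linearly independent, and their average is $\bp$.
So $P$ is a canonical tetrahedron, and its proper faces impose no condition on $\lambda$.
At a common zero of the $x_i\partial_i f$ in $(\CC^*)^4$, each of the first four monomials
equals $-\frac{\lambda}{4}x_1x_2x_3x_4$. Multiplying these equations gives
$\lambda^4 = 256$. For all other $\lambda$ the quartic is nondegenerate, and
Theorem~\ref{thm:main} says that it is stable.
\end{example}

\section{The hunt for destabilizing weights}
\label{sec:hunt}

A quartic $f$, or its surface $V(f)$, is \emph{stable} if the $\SL(4)$-orbit of $f$ is
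closed in the vector space of quartics and its stabilizer is finite.

\begin{definition}
A \emph{weight} is a nonzero vector $r \in \ZZ^4$ with $r_1 \leq r_2 \leq r_3 \leq r_4$
and $r_1+r_2+r_3+r_4=0$. It \emph{destabilizes} $f$ if there is a matrix $A \in \SL(4)$
such that $b \cdot r \geq 0$ for every monomial $y^b$ of $f(Ay)$.
\end{definition}

\begin{theorem}[{Hilbert--Mumford Criterion \cite[Theorem 2.1]{MFK94}}]
\label{thm:HM}
A quartic is stable if and only if no weight destabilizes it.
\end{theorem}

The difficulty in applying this criterion is that $A$ is arbitrary, while $\Newt(f)$
refers to one fixed coordinate system. Cramer's rule lets us pass between the two.

\begin{proposition}
\label{prop:key}
Let $f$ be a nondegenerate quartic whose Newton polytope $P$ is canonical.
If a weight $r$ destabilizes $f$, then $r_1=r_2=r_3$.
\end{proposition}

\begin{proof}
Let $A$ be as in the definition, and set
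\[
M \,=\, A \cdot \diag(t^{r_1},t^{r_2},t^{r_3},t^{r_4})
\qquad \text{and} \qquad h(y) \,=\, f(My).
\]
Then $\det M = 1$, and the coefficients of $h$ lie in $\CC[t]$ because $r$ destabilizes $f$.

Let $u_j = \min\{r_k : A_{jk} \neq 0\}$ be the smallest order of an entry in row $j$ of
$M$. For $\eta \in \CC^4$ put $\gamma = M\eta$. The coefficient of $t^{u_j}$ in $\gamma_j$
is a nonzero linear form in $\eta$. We fix $\eta$ outside the four resulting hyperplanes,
so that $\ord \gamma_j = u_j$ for all $j$. Lemma~\ref{lem:order} provides an index $i$ with
\begin{equation}
\label{eq:order}
\min_{a \in P}\, a \cdot u \,\,=\,\, u_i + \ord\, (\partial_i f)(\gamma).
\end{equation}

The chain rule gives the identity of row vectors
$(\nabla h)(\eta) = (\nabla f)(\gamma)\, M$. By Cramer's rule, $(\partial_i f)(\gamma)$ is
the determinant of the matrix obtained from $M$ by replacing row $i$ with
$(\nabla h)(\eta) \in \CC[t]^4$. Each term of this determinant is an element of $\CC[t]$
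times three entries of $M$. These entries come from the three rows $j \neq i$, so
\begin{equation}
\label{eq:rows}
\ord\, (\partial_i f)(\gamma) \,\,\geq\,\, \sum_{j \neq i} u_j .
\end{equation}
They also come from three distinct columns, so
\begin{equation}
\label{eq:columns}
\ord\, (\partial_i f)(\gamma) \,\,\geq\,\, r_1+r_2+r_3 .
\end{equation}

By \eqref{eq:order} and \eqref{eq:rows}, equality holds in \eqref{eq:canonical}. Hence
$u_1=u_2=u_3=u_4$. The common value is $r_1$, since the first column of $A$ is nonzero.
Now \eqref{eq:order} says that $\ord\,(\partial_i f)(\gamma) = 3r_1$, and
\eqref{eq:columns} forces $r_1=r_2=r_3$.
\end{proof}

\section{Stability of nondegenerate quartics}
\label{sec:stable}

It remains to rule out the multiples of the weight $(-1,-1,-1,3)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be nondegenerate with $P = \Newt(f)$ canonical, and suppose that $f$ is not
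stable. By Theorem~\ref{thm:HM} and Proposition~\ref{prop:key}, it is destabilized by
$(-k,-k,-k,3k)$ for some $k>0$. Every monomial of the corresponding form $f(Ay)$ is then
divisible by $y_4$. Thus $f = \ell g$ with $\ell$ linear and $g$ cubic. No variable $x_i$
divides $f$, by \eqref{eq:canonical} applied to the $i$-th unit vector. So $V(\ell)$ is not
a coordinate plane.

Let $C$ be an irreducible curve in $V(\ell,g) \subset \PP^3$. The gradient
$\nabla f = g \nabla \ell + \ell\, \nabla g$ vanishes on $C$. By nondegeneracy for $F = P$,
the curve $C$ lies in a coordinate plane. It also lies in $V(\ell)$, so it is a line.
Choose new coordinates $x = By$, with $B \in \SL(4)$, in which $C = V(y_3,y_4)$. Both
$\ell$ and $g$ vanish on $C$, and therefore $f(By) \in \langle y_3,y_4\rangle^2$. This
means that $(-1,-1,1,1)$ destabilizes $f$, which contradicts Proposition~\ref{prop:key}.

Conversely, suppose that $P$ is not canonical. Then $P$ lies in a closed halfspace bounded
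by a rational plane through $\bp$. So there is a nonzero $r \in \ZZ^4$ with
$\bp \cdot r = 0$ and $a \cdot r \geq 0$ for all $a \in P$. After reordering, this is a
weight that destabilizes $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BPS}]
The tropical surface has a bounded region, so $P$ is canonical. A general quartic with
Newton polytope $P$ is nondegenerate by Lemma~\ref{lem:general}, and hence stable by
Theorem~\ref{thm:main}.
\end{proof}

\section{Tropical lifts and higher dimensions}
\label{sec:more}

The proof of Theorem~\ref{thm:main} is valid over every algebraically closed field of
characteristic zero. In particular, it applies over the field $K$ of complex Puiseux series
in a variable $s$. There the genericity hypothesis can be replaced by tropical smoothness.
The latter means that the valuations of the coefficients induce a unimodular triangulation
of the Newton polytope.

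\begin{corollary}
Every quartic $f$ over $K$ whose tropical surface is smooth and has a bounded region is
stable.
\end{corollary}

\begin{proof}
We check the well-known fact that $f$ is nondegenerate; compare \cite[Section 4.5]{MS15}.
Let $F$ be a face of $\Newt(f)$ and $\xi \in (K^*)^4$. The exponents $a \in F$ that minimize
$\val(c_a \xi^a)$ are the vertices of a simplex in the unimodular triangulation. They are
affinely independent and have coordinate sum $4$, so they are linearly independent. Hence
the terms of lowest order in $s$ do not cancel in the vector
$\sum_{a \in F} c_a \xi^a \, a$. The entries of this nonzero vector are the numbers
$(x_i \partial_i f_F)(\xi)$.
\end{proof}

The definitions of nondegeneracy and stability, as well as Lemma~\ref{lem:order} and
Theorem~\ref{thm:HM}, carry over to forms of any degree in any number of variables.

\begin{proposition}
Let $d \geq n \geq 3$. A nondegenerate form $f$ of degree $d$ in $n$ variables is stable if
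and only if $P = \Newt(f)$ has dimension $n-1$ and contains
$(\frac{d}{n},\ldots,\frac{d}{n})$ in its interior.
\end{proposition}

\begin{proof}
Necessity is proved as for quartics. Suppose that $P$ satisfies the condition and that
$r \in \ZZ^n$ destabilizes $f$. Define $M$ and $u$ as in the proof of
Proposition~\ref{prop:key}, and put $\sigma = u_1 + \cdots + u_n$. Expanding $\det M = 1$
shows that $\sigma \leq 0$. The analogues of \eqref{eq:canonical}, \eqref{eq:order} and
\eqref{eq:rows} give
\[
\sigma \,\,\leq\,\, \min_{a \in P}\, a\cdot u \,\,\leq\,\, \tfrac{d}{n}\,\sigma
\,\,\leq\,\, \sigma .
\]
Hence equality holds throughout, so $u = (r_1,\ldots,r_1)$ and $n r_1 = d r_1$. Since
$r_1 < 0$, we have $d = n$. The analogue of \eqref{eq:columns} now gives
$r_1 = \cdots = r_{n-1}$, and this holds for every destabilizing weight.

As in Section~\ref{sec:stable}, it follows that $f = \ell g$, and that an irreducible
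subvariety of $V(\ell,g)$ of codimension two in $\PP^{n-1}$ is linear. Thus
$f \in \langle y_{n-1},y_n\rangle^2$ in suitable coordinates. But then the weight
$(-2,\ldots,-2,\,n-2,\,n-2)$ destabilizes $f$, a contradiction.
\end{proof}

\end{document}
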